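\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Tight neighborhoods of non--coisotropic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally closed subset of a contact manifold has a tight neighborhood unless it contains a coisotropic set, in a sense that allows singularities. In particular, nowhere coisotropic submanifolds and generic submanifolds of codimension at least $2$, compact or not, have universally tight tubular neighborhoods. For a compact set, we show that the existence of a stable embedding of its germ in a Liouville fillable manifold depends only on its largest closed coisotropic subset. In dimension $2n+1$, that subset must have positive $(n+1)$--dimensional measure if there is no tight neighborhood. The codimension $2$ and the exponent $n+1$ are both optimal.
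\end{abstract}

\maketitle

\section{Introduction}

Let $(N,\xi=\ker\alpha)$ be a cooriented contact manifold of dimension $2n+1\ge3$. It is overtwisted if it contains the model disk of Borman, Eliashberg and Murphy \cite{BEM}, tight otherwise, and universally tight if its universal cover is tight. Every point has a tight neighborhood, whereas an overtwisted disk has none. This article studies which subsets of $N$ have one.

Ding and Geiges \cite{DG} showed that every knot in a contact $3$--manifold does. In higher dimensions the question has been studied for contact submanifolds. If $(M,\ker\alpha)$ is overtwisted, then so is $(M\times\mathbb D^2(R),\ker(\alpha+r^2d\theta))$ for large $R$ \cite{CMP}; see also \cite{NP}, and see \cite{dPN} for explicit sizes. In the opposite direction, Hern\'andez--Corbato, Mart\'in--Merch\'an and Presas \cite{HMP} proved that $M\times\mathbb D^2(\varepsilon)$ is tight if $M$ is closed and $\varepsilon$ is small, extending a result of Gironella \cite{gironella} for $3$--manifolds. More generally, they found a tight neighborhood for every closed contact submanifold whose normal bundle has a nowhere vanishing section. Their proof applies Guth's packing theorem \cite{guth} in the normal directions, so it depends on the normal form of a contact submanifold.

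\subsection{Statements of the results}

We will see that no normal form is needed, and that the subset need not be compact or smooth. The relevant property of a contact submanifold of positive codimension is that no part of it is coisotropic. Recall that a submanifold $S$ is \emph{coisotropic at $x$} if $T_xS\cap\xi_x$ contains its $d\alpha$--orthogonal in $\xi_x$. For general sets we use the following notion, modeled on a property of the involutive sets of \cite[\S6.5]{KS}. The contact vector field with Hamiltonian $H$ is denoted by $X_H$.

\begin{definition}
A locally closed set $A\subset N$ is \emph{involutive} if, for every $x\in A$ and every smooth function $H$ defined near $x$ and vanishing on $A$, the trajectory of $X_H$ through $x$ lies in $A$ for all small times. The \emph{core} of a closed set $K$, written $\core(K)$, is its largest closed involutive subset.
\end{definition}

\begin{theorem}\label{thm:main}
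Let $K$ be a locally closed subset of a contact manifold $N$. If $K$ contains no nonempty involutive set, then $K$ has a tight neighborhood $U$. Moreover, the preimage of $U$ in every covering space of $N$ is tight.
\end{theorem}

For compact sets there is a more precise statement, which allows a nonempty core. Put
$$N_k=\Big(N\times T^*T^k,\ \ker\big(\alpha+\textstyle\sum p_i\,dq_i\big)\Big),\qquad K_k=K\times T^k\subset N_k,$$
where $T^k=\R^k/\Z^k$ is the zero section. Call a compact set $K\subset N$ \emph{stably fillable} if, for some $k\ge0$, a neighborhood of $K_k$ in $N_k$ is contactomorphic to an open subset of the boundary of a Liouville domain.

\begin{theorem}\label{thm:core}
A compact subset of a contact manifold is stably fillable if and only if its core is. In that case it has a tight neighborhood.
\end{theorem}

\begin{theorem}\label{thm:measure}
Let $K\subset N^{2n+1}$ be compact. If $K$ has no tight neighborhood, then $\core(K)$ has positive $(n+1)$--dimensional Hausdorff measure.
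\end{theorem}

We do not claim that $K$ has a tight neighborhood as soon as its core has one, and the proofs give no estimate for the size of the neighborhoods.

The main tool is Theorem \ref{thm:embed}: after multiplying by $T^*T^k$, a codimension $0$ contact immersion can be replaced by an embedding near $K$, provided it is injective on the core. The immersions are supplied by Gromov's $h$--principle. Their sheets are then separated in the $p$ directions by suspending loops of contactomorphisms whose Hamiltonians are approximately prescribed along $K$. Removing double points by a displacement in another factor is also a step in Guth's construction \cite{guth}. Our loops are built from Usher's rigid locus \cite{usher}, which was brought to contact geometry by Rosen and Zhang \cite{RZ}. The idea of stabilizing and then embedding in a fillable manifold comes from \cite{HMP}.

\subsection{Applications}

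\subsubsection{Submanifolds with tight neighborhoods}
Submanifolds are embedded and have no boundary.

\begin{corollary}\label{cor:sub}
Let $S$ be a manifold, not necessarily compact.
\begin{enumerate}
\item[(i)] If $S\subset N$ is a nowhere coisotropic submanifold, then it has a universally tight tubular neighborhood.
\item[(ii)] If $\dim S\le\dim N-2$, then the embeddings $S\to N$ whose image has a universally tight tubular neighborhood form an open and dense subset of the space of embeddings, in the strong $C^\infty$ topology.
\end{enumerate}
\end{corollary}

The tightness theorems of \cite{HMP} recalled above are special cases of (i).

\begin{corollary}\label{cor:compact}
The following compact subsets of $N^{2n+1}$ are stably fillable, and hence have tight neighborhoods:
\begin{enumerate}
\item[(i)] a compact submanifold whose coisotropic points form a set of zero $(n+1)$--dimensional Hausdorff measure;
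\item[(ii)] a compact submanifold of dimension $n+1$ that is transverse to $\xi$;
\item[(iii)] the union of a stably fillable compact set and finitely many compact nowhere coisotropic submanifolds, however they intersect.
\end{enumerate}
\end{corollary}

\subsubsection{Optimality}
None of the dimensions in Theorem \ref{thm:measure}, Corollary \ref{cor:sub}(ii) and Corollary \ref{cor:compact}(ii) can be increased.

\begin{proposition}\label{prop:sharp}
For every $n\ge1$ there exist, in suitable contact manifolds of dimension $2n+1$:
\begin{enumerate}
\item[(i)] an embedded $(n+1)$--sphere with no tight neighborhood;
\item[(ii)] a nonempty $C^1$--open set of compact hypersurfaces with no tight neighborhood;
\item[(iii)] a compact submanifold of dimension $n+2$, transverse to $\xi$, that is not stably fillable.
\end{enumerate}
\end{proposition}

\section{Contact immersions stabilize to embeddings}\label{sec:embed}

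Write $R$ for the Reeb field. Then $X_H=HR+Z_H$, where $Z_H\in\xi$ is defined by $\iota_{Z_H}d\alpha=dH(R)\alpha-dH$. A contactomorphism $\phi$ with $\phi^*\alpha=e^g\alpha$ lifts to the contactomorphism
\begin{equation}\label{eq:lift}
(x,q,p)\mapsto(\phi(x),q,e^{g(x)}p)
\end{equation}
of $N_k$. The same rescaling of $p$ shows that $N_k$ is independent of $\alpha$, up to a contactomorphism fixing $N\times T^k$.

\subsection{Involutive sets}

Involutivity is a local property. It does not depend on $\alpha$, because $H$ vanishes exactly where $X_H$ lies in $\xi$. A closed set $A$ is involutive if and only if it is invariant under the flow of every compactly supported $H$ vanishing on $A$. Indeed, if $A$ is involutive then the set of times that a trajectory spends in $A$ is open and closed, and for the converse we cut off the function. It follows that the closure of a union of closed involutive sets is involutive, so the core exists. It does not change when $N$ is replaced by an open neighborhood of $K$.

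\begin{lemma}\label{lem:basic}
Let $K\subset N$ be closed and let $C=\core(K)$.
\begin{enumerate}
\item[(i)] The closed subset $K\setminus C$ of $N\setminus C$ has empty core.
\item[(ii)] We have $\core(K_k)\subset C_k$. If $K$ contains no nonempty involutive set, then neither does $K_k$.
\item[(iii)] A submanifold $S$ is coisotropic at every point of an involutive set $A\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A\subset K\setminus C$ is involutive and closed in $N\setminus C$, then $A\cup C$ is closed in $N$ and satisfies the definition at each of its points. Hence $A$ is empty.

(ii) Let $A\subset K_k$ be involutive. The functions $p_i$ vanish on $A$ and $X_{p_i}=\partial_{q_i}$. So near each of its points $A$ is a product $A_0\times I$, with $A_0\subset K$ locally closed and $I\subset T^k$ an open cube. If $A$ is closed, then $A=A_0\times T^k$ with $A_0$ closed. The pullback to $N_k$ of a function $H$ on $N$ generates $X_H+dH(R)\sum p_i\partial_{p_i}$, which equals $X_H$ on $\{p=0\}$. Therefore $A_0$ is involutive.

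(iii) Let $x\in A$. As $H$ ranges over the functions vanishing on $S$ near $x$, the vectors $X_H(x)=Z_H(x)$ fill the $d\alpha$--orthogonal of $T_xS\cap\xi_x$. All of them are tangent to $S$.
\end{proof}

\subsection{Isotopies that are short along $K$}

For an open set $B\subset N$, let $G(B)$ be the group of time--one maps of contact isotopies with compact support in $B$. Paths in these groups are piecewise smooth and supported in a fixed compact set. Given a closed set $K$, define the length of a path $\phi_t$ in $G(N)$ as
$$\int\sup_{x\in K}\big|\alpha(\dot\phi_t(x))\big|\,dt,$$
and let $d_K$ be the resulting pseudometric on $G(N)$. The next lemma is the rigid locus argument of \cite{usher,RZ}; for parametrized versions like this one see \cite{DRS,nakamura}. We prove it in the form we need.

\begin{lemma}\label{lem:short}
If $K$ is closed and has empty core, then $d_K$ vanishes identically.
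\end{lemma}

\begin{proof}
If $\chi\in G(N)$ and $\chi^*\alpha=e^g\alpha$, then
\begin{equation}\label{eq:left}
d_K(\chi\phi,\chi\psi)\le e^{\max g}\,d_K(\phi,\psi).
\end{equation}
Hence $G_0=\{\phi: d_K(\id,\phi)=0\}$ is a subgroup. Let $\Omega$ be the union of the open sets $B$ with $G(B)\subset G_0$, and let $A=N\setminus\Omega$. The set $A$ is closed. It lies in $K$, since isotopies supported in $N\setminus K$ have length zero. It is invariant under $G_0$, since $\phi\,G(B)\phi^{-1}=G(\phi(B))$. By the fragmentation lemma \cite[Chapter 6]{banyaga}, $G(\Omega)$ is generated by the groups $G(B)$ as $B$ runs through any open cover of $\Omega$. Thus $G(\Omega)\subset G_0$.

We claim that $A$ is involutive. Let $H\in C_c^\infty(N)$ vanish on $A$, and let $\phi^t$ be its flow. Choose smooth functions $\beta_j\colon\R\to\R$ that vanish near $0$ and satisfy $|\beta_j(s)-s|\le1/j$. Then $H_j=\beta_j\circ H$ has compact support in $\Omega$, so its flow $\phi_j^t$ lies in $G_0$. The path $\eta_t=\phi^{-t}\phi_j^t$ has velocity
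$$\dot\eta_t(x)=d\phi^{-t}\big(X_{H_j-H}(\phi^t_j(x))\big).$$
Its length over $[0,1]$ is therefore at most $b/j$, where $b$ depends only on $H$. By \eqref{eq:left}, $d_K(\phi^1,\phi^1_j)\to0$. Hence $\phi^1\in G_0$, and $\phi^1$ preserves $A$. Applying this to all multiples of $H$ proves the claim.

Since $K$ has empty core, $A$ is empty. So $G(N)=G(\Omega)\subset G_0$.
\end{proof}

\subsection{Loops with a prescribed Hamiltonian along $K$}

\begin{lemma}\label{lem:loop}
Let $K\subset N$ be closed with empty core. Let $h\in C_c^\infty(N)$, let $U_1$ be an open neighborhood of $K$ and let $\varepsilon>0$. There is a smooth loop $\psi_q$, $q\in\R/\Z$, in $G(N)$ such that $\psi_0=\id$ and
$$\psi_q(x)\in U_1,\qquad\big|\alpha(\dot\psi_q(x))-h(\psi_q(x))\big|<\varepsilon\qquad\text{for all }x\in K\text{ and all }q.$$
\end{lemma}

\begin{proof}
Let $\phi^t$ be the flow of $h$. Choose an open set $U_0$ with $K\subset U_0\subset\overline{U}_0\subset U_1$. As $h$ has compact support, there is $\tau>0$ with $1/\tau\in\Z$ such that $\phi^t(K)\subset U_0$ and $\phi^t(U_0)\subset U_1$ for $|t|\le\tau$. Cutting off $h$ away from the compact set $\bigcup_{|t|\le\tau}\phi^t(K\cap\supp h)$, we get a flow $\hat\phi^t$ in $G(U_0)$ that agrees with $\phi^t$ on $K$ for $|t|\le\tau$.

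Fix $\delta>0$. Lemma \ref{lem:short}, applied in $U_0$, gives a path in $G(U_0)$ from $\id$ to $\hat\phi^{-\tau}$ of length less than $\delta$. Continue it by the path $\hat\phi^{t-\tau}\phi^{-t}$, $t\in[0,\tau]$, which is constant on $K$. The result is a path $\theta$ in $G(N)$ from $\id$ to $\phi^{-\tau}$ that has length less than $\delta$ and keeps $K$ inside $U_0$. Parametrize $\theta$ by $[0,\tau]$, approximately by arc length, so that it is smooth, is constant near both ends, and satisfies $|\alpha(\dot\theta_t(x))|\le4\delta/\tau$ for $x\in K$.

Put $\psi_t=\phi^t\theta_t$. It equals $\phi^t$ near $t=0$ and $\phi^{t-\tau}$ near $t=\tau$, so it extends to a smooth $\tau$--periodic family. We have $\psi_t(K)\subset U_1$. Writing $(\phi^t)^*\alpha=e^{g_t}\alpha$, we get
$$\alpha(\dot\psi_t(x))=h(\psi_t(x))+e^{g_t(\theta_t(x))}\alpha(\dot\theta_t(x)),\qquad t\in[0,\tau].$$
Neither $g_t$ nor $\tau$ depends on $\delta$, so it suffices to take $\delta$ small.
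\end{proof}

\subsection{Pushing $K_k$ close to a graph}

Call a set \emph{scattered} if it is the union of a locally finite family of pairwise disjoint compact sets.

\begin{proposition}\label{prop:graph}
Let $K\subset N$ be closed and let $c=(c_1,\dots,c_k)\colon N\to\R^k$ be smooth. Assume that either
\begin{enumerate}
\item[(a)] $K$ is compact and $c$ vanishes near $\core(K)$, or
\item[(b)] $K$ contains no nonempty involutive set and each $\supp c_i$ is scattered.
\end{enumerate}
Then for every open neighborhood $\mathcal U$ of
$$\Gamma_c=\{(x,q,c(x)):x\in K,\ q\in T^k\}$$
there is a contactomorphism $\Psi$ of $N_k$ with $\Psi(K_k)\subset\mathcal U$. In case (a), $\Psi$ fixes $\core(K_k)$ pointwise. If $N$ is connected and noncompact, then $\Psi$ acts trivially on $\pi_1(N_k)$ up to conjugation.
\end{proposition}

\begin{proof}
Suppose first that $k=1$. In case (b) we will only use that $K\cap\supp c$ is scattered. There is a locally finite family of pairwise disjoint, relatively compact open sets $O_j$ that cover $K\cap\supp c$, each meeting it in a compact set, such that $K\cap O_j$ has empty core in $O_j$. In case (b), take small neighborhoods of the compact pieces. In case (a) one set suffices: remove $\core(K)$ from a relatively compact open neighborhood of $K$ and use Lemma \ref{lem:basic}(i). Only $c|_K$ matters, so after a cutoff we may assume that $c=\sum c^{(j)}$ with $c^{(j)}\in C_c^\infty(O_j)$.

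For small $\varepsilon_j>0$, the open set
$$U^{(j)}=\big\{x\in O_j:\{x\}\times T^1\times[c(x)-\varepsilon_j,c(x)+\varepsilon_j]\subset\mathcal U\big\}$$
contains $K\cap O_j$. Apply Lemma \ref{lem:loop} in $O_j$ to $-c^{(j)}$, $U^{(j)}$ and $\varepsilon_j$. The resulting loops, extended by the identity, combine to a smooth loop $\psi_q$ of contactomorphisms of $N$. Write $\psi_q^*\alpha=e^{g_q}\alpha$ and define
$$\Psi(x,q,p)=\big(\psi_q(x),\ q,\ e^{g_q(x)}p-\alpha(\dot\psi_q(x))\big).$$
This is a diffeomorphism with $\Psi^*(\alpha+p\,dq)=e^{g_q}(\alpha+p\,dq)$, and $\Psi(K_1)\subset\mathcal U$ by construction. It is the identity over $N\setminus\bigcup O_j$. In case (a) it therefore fixes $\core(K_1)$, by Lemma \ref{lem:basic}(ii). If $N$ is connected and noncompact, there is a point $x_0\notin\bigcup O_j$. Then $\Psi$ fixes $\{x_0\}\times T^1$, and on $\{q=0\}$ it changes only $p$. So it acts trivially on $\pi_1$.

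Now let $k>1$, write $c'=(c_1,\dots,c_{k-1})$, and let $\pi\colon N_{k-1}\to N$ be the projection. Let $\mathcal U'$ be the set of points $y=(x,q',p')\in N_{k-1}$ such that
$$|p'-c'(x)|<1\qquad\text{and}\qquad\{y\}\times T^1\times\{c_k(x)\}\subset\mathcal U.$$
This is an open neighborhood of $\Gamma_{c'}$. By induction there is $\Psi'$ with $K'=\Psi'(K_{k-1})\subset\mathcal U'$. The case $k=1$ applies to $K'\subset N_{k-1}$, the function $c_k\circ\pi$ and the neighborhood $\mathcal U$ of its graph over $K'$. Indeed, in case (a) we have $\core(K')=\core(K_{k-1})\subset\core(K)\times T^{k-1}$. In case (b), $K'$ contains no nonempty involutive set by Lemma \ref{lem:basic}(ii), and $K'\cap\supp(c_k\circ\pi)$ is scattered because $\pi|_{K'}$ is proper. Let $\Psi$ be the lift \eqref{eq:lift} of $\Psi'$ followed by the contactomorphism just obtained. The last two assertions hold for both factors, and hence for $\Psi$.
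\end{proof}

\subsection{Separating the sheets of an immersion}

Let $f\colon N\to Y$ be a contact immersion between manifolds of the same dimension. Equip $N$ with the pullback of a contact form on $Y$, so that $f\times\id\colon N_k\to Y_k$ is a contact immersion.

\begin{theorem}\label{thm:embed}
Let $K\subset N$ be closed. Assume that either
\begin{enumerate}
\item[(a)] $K$ is compact and $f$ is injective on $\core(K)$, or
\item[(b)] $K$ contains no nonempty involutive set.
\end{enumerate}
Then for some $k$ there is a contactomorphism $\Psi$ of $N_k$ such that $(f\times\id)\circ\Psi$ embeds a neighborhood of $K_k$ in $Y_k$. If $N$ is connected and noncompact, then $\Psi$ acts trivially on $\pi_1(N_k)$ up to conjugation.
\end{theorem}

\begin{proof}
It is enough to find $c$ as in Proposition \ref{prop:graph} such that $f\times\id$ is injective on a neighborhood of $\Gamma_c$. Fix a proper embedding $\iota\colon N\to\R^D$.

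(a) A local diffeomorphism that is injective on a compact set is injective near it. So $f$ is injective on an open set $V\supset\core(K)$. Take a smooth function $\rho$ that vanishes near $\core(K)$ and is positive on $K\setminus V$, and put $c=(\rho,\rho\iota)$. If $x,y\in K$ and $c(x)=c(y)$, then either $x=y$ or both points lie in $V$. Thus $f\times\id$ is injective on the compact set $\Gamma_c$, and hence near it.

(b) There is a partition of unity $\rho_0,\dots,\rho_{2n+1}$ with scattered supports. To obtain one, triangulate $N$ and let $\rho_i$ be supported in the union of the open stars, in the barycentric subdivision, of the barycenters of the $i$--simplices. Put $c=(\rho_0\iota,\dots,\rho_{2n+1}\iota)$. Its blocks add up to $\iota$, so $c$ is a proper embedding. Therefore the local diffeomorphism $f\times\id$ restricts to a proper embedding of the submanifold $\{p=c(x)\}\subset N_k$. As in the proof of the tubular neighborhood theorem, it is injective on a neighborhood of this submanifold.
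\end{proof}

\section{Sets without involutive subsets have tight neighborhoods}\label{sec:tight}

\subsection{Stably fillable sets}

A plastikstufe in $N^{2n+1}$ is an embedded $\mathbb D^2\times Q$, with $Q$ a closed $(n-1)$--manifold, on which $\xi$ induces the product with $Q$ of the singular foliation of an overtwisted $2$--disk. We use the following two facts.

\begin{theorem}[\cite{BEM,niederkruger}]\label{thm:PS}
Every overtwisted contact manifold contains a plastikstufe. The boundary of a Liouville domain contains none.
\end{theorem}

\begin{lemma}\label{lem:tight}
A plastikstufe is not stably fillable. A contact manifold whose compact subsets are all stably fillable is tight, and a stably fillable compact set has a tight neighborhood.
\end{lemma}

\begin{proof}
If $P\subset N$ is a plastikstufe, then so is $P_k\subset N_k$, because $\sum p_i\,dq_i$ vanishes on the zero section. The first two assertions now follow from Theorem \ref{thm:PS}. For the third, note that every neighborhood of $K_k$ contains $U\times T^k$ for some open $U\supset K$.
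\end{proof}

Let $W_1,W_2$ be Liouville domains and let $\widehat W_2$ be the completion of $W_2$. Every compact subset of $(\partial W_1\times\widehat W_2,\ker(\lambda_1+\lambda_2))$ has a neighborhood that lies in the boundary of a Liouville domain, namely the product of $W_1$ with a large sublevel set of $\widehat W_2$, with rounded corners. In particular this holds for $(\partial W_1)_k$. Taking for $W_1$ a large disk, we see that it also holds for the contactization $\R\times\widehat W_2$.

\subsection{The target of the immersion}

Let $B$ be a manifold and let $E\to B$ be a Hermitian vector bundle with a unitary connection. Let $\lambda_E$ be the $1$--form on $E$ that vanishes on horizontal vectors and restricts to the radial Liouville form on the fibers. On the total space $W(B,E)$ of $T^*B\oplus E$ consider the minimal coupling form $\lambda=\lambda_{\rm can}+\lambda_E$. This is an explicit version of the space used in \cite[\S2]{HMP}. In local coordinates $q$ on $B$ and a unitary frame,
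$$\lambda=\sum_i\big(p_i+\mu_i(q,z)\big)\,dq_i+\frac12\sum_j(x_j\,dy_j-y_j\,dx_j),$$
where the $\mu_i$ are quadratic in $z=x+iy$. Using $p_i+\mu_i$ as coordinates, we see that $d\lambda$ is symplectic and that the Liouville flow is $(p,z)\mapsto(e^tp,e^{t/2}z)$. If $B$ is closed, $W(B,E)$ is therefore the completion of a Liouville domain.

Let $Y(B,E)=\R\times W(B,E)$ be the contactization. Its contact distribution along the zero section $B$ is isomorphic to $(TB\otimes\C)\oplus E$. Also $Y(B,E)_k=Y(B\times T^k,E)$, where we keep the name $E$ for its pullbacks.

\begin{lemma}\label{lem:target}
For any $B$, every compact subset of $Y(B,E)$ has a neighborhood contactomorphic to an open subset of the boundary of a Liouville domain.
\end{lemma}

\begin{proof}
The set lies over the interior of a compact domain $B_0\subset B$. Replace $B$ by the double of $B_0$, extending the bundle and changing the connection only near $\partial B_0$. We are then in the contactization of a completed Liouville domain.
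\end{proof}

\subsection{Obtaining the immersion from the $h$--principle}

By a \emph{bundle map} between symplectic vector bundles we mean a fiberwise isomorphism, symplectic up to a positive factor, that covers a continuous map. We need the equidimensional case of Gromov's local $h$--principle for isocontact immersions.

\begin{theorem}[Gromov \cite{gromov}; see {\cite[\S16.1]{EM}}]\label{thm:gromov}
Let $N$ and $Y$ be contact manifolds of the same dimension, let $A\subset N$ be a subpolyhedron of positive codimension and let $A_0\subset A$ be a subpolyhedron, possibly empty. Let $f_0$ be a contact immersion of a neighborhood of $A_0$ into $Y$, and let $\Phi\colon\xi_N|_A\to\xi_Y$ be a bundle map equal to $df_0$ over $A_0$. Then there is a contact immersion $f$ of a neighborhood of $A$ into $Y$ that equals $f_0$ near $A_0$ and such that $f|_A$ is homotopic to the map covered by $\Phi$.
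\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After shrinking $N$ and treating its components separately, we may assume that $K$ is closed and $N$ is connected. An overtwisted disk lifts to any covering space, so it is enough to consider the universal cover $\widetilde N$.

Choose a complex bundle $E'$ over $N$ with $(TN\otimes\C)\oplus E'\cong\underline\C^m$. Put $E=\xi\oplus E'$ and $Y=Y(N,E)$. Then $\xi_Y|_N\cong\xi\oplus\underline\C^m$, and the pullback of this bundle is the contact distribution of $N_m$. We thus have a bundle map covering the projection $N\times T^m\to N\subset Y$. Theorem \ref{thm:gromov} gives a contact immersion $f\colon N'\to Y$ of a tubular neighborhood $N'$ of $N\times T^m$ in $N_m$, and $f$ commutes up to homotopy with the projections to $N$.

The manifold $N'$ is connected and noncompact, and $K_m$ contains no nonempty involutive set by Lemma \ref{lem:basic}(ii). Theorem \ref{thm:embed}(b) gives a contact immersion $e\colon N'_k\to Y_k$ that is injective on an open neighborhood $\mathcal V$ of $K_{m+k}$. Choose an open set $U\supset K$ with $U\times T^{m+k}\subset\mathcal V$, and let $\widetilde U$ be its preimage in $\widetilde N$.

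On fundamental groups, $e$ commutes with the projections to $N$ up to conjugation. So it lifts to a map between the two pullbacks of the covering $\widetilde N\to N$ that is bijective on fibers. Over $\mathcal V$ this lift is injective. It therefore embeds a neighborhood of $\widetilde U\times T^{m+k}$ in $\widetilde N_{m+k}$ as an open subset of $Y(\widetilde N\times T^k,E)$. By Lemma \ref{lem:target} all compact subsets of $\widetilde U$ are stably fillable, and by Lemma \ref{lem:tight} $\widetilde U$ is tight.
\end{proof}

\section{Stable fillability depends only on the core}\label{sec:core}

To prove Theorem \ref{thm:core} we have to extend a given embedding near the core to an immersion near $K$. The obstructions are homotopical, and we remove them by attaching subcritical handles. Multiplying the filling by $T^*T^k$ would not make this possible, since the critical index and the dimension of the obstructions would both increase by $k$. We use instead a Liouville domain in which the torus is null--homotopic.

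\subsection{A null--homotopic exact Lagrangian torus}

The starting domain below is McDuff's \cite{mcduff}, and its exact tori were found by Cieliebak, Lazarev, Massoni and Moreno \cite{CLMM}. We include the computation in order to identify the homology class.

\begin{lemma}\label{lem:torus}
There is a $4$--dimensional Liouville domain $F$ containing a null--homotopic embedded torus $T^2$ near which the Liouville form is that of $T^*T^2$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a closed oriented hyperbolic surface with a separating simple closed geodesic $\gamma$. Its unit cotangent bundle has a coframe $\alpha_0,\alpha_1,\alpha_2$, where $\alpha_0$ is the connection form and $\alpha_1$ is the tautological form, with $d\alpha_0=\alpha_1\wedge\alpha_2$ and $d\alpha_1=\alpha_0\wedge\alpha_2$. On $T^*\Sigma\setminus\Sigma$, with fiber radius $r$, put $\lambda=r\alpha_1+\alpha_0$ and $\mathrm{vol}=\alpha_1\wedge\alpha_0\wedge\alpha_2$. Then
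$$(d\lambda)^2=2r\,dr\wedge\mathrm{vol},\qquad(\lambda\wedge d\lambda)|_{r=\mathrm{const}}=(r^2-1)\,\mathrm{vol}.$$
So $F_0=\{r_0\le r\le r_1\}$ is a Liouville domain whenever $0<r_0<1<r_1$.

On a collar $\mathcal A=\{|y|<w\}$ of $\gamma$ the metric is $dy^2+\cosh^2y\,ds^2$. Write covectors as $u\,dy+v\cosh y\,ds$ and put $\theta=\arg(u+iv)$. Then $\alpha_0=d\theta+\sinh y\,ds$, and
$$\lambda=u\,dy+(v\cosh y+\sinh y)\,ds+d\theta.$$
In the strip $\{|y|<w\}$ of the $(u,y)$--plane take an ellipse of area $2\pi$ centered at the origin. Let $T^2$ be the set where $(u,y)$ lies on the ellipse, $v=-\tanh y$ and $s$ is arbitrary. On $T^2$ we have $\lambda=u\,dy+d\theta$, which is pulled back from the ellipse and has period $2\pi-2\pi=0$ there. Thus $T^2$ is an exact Lagrangian torus. Choose $r_0,r_1$ so that it lies in the interior of $F_0$. After adding to $\lambda$ the differential of a function supported near $T^2$, a Weinstein chart identifies $\lambda$ with $\sum p_i\,dq_i$.

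The group $H_2(T^*\mathcal A\setminus\mathcal A)$ is generated by the torus of unit covectors over $\gamma$, which bounds in $F_0$ because $\gamma$ separates. So $T^2$ is null--homologous in $F_0$. Attach Weinstein $2$--handles along a Legendrian link in $\{r=r_1\}$ that normally generates $\pi_1(F_0)$. The result $F$ is simply connected. Hence the inclusion of $T^2$ factors up to homotopy through the collapse $T^2\to S^2$, and it is null--homotopic by the Hurewicz theorem.
\end{proof}

\subsection{Extending bundle maps by surgery}

The next lemma is the usual surgery below the middle dimension, carried out with Weinstein handles \cite{weinstein}.

\begin{lemma}\label{lem:surgery}
Let $Y^{2m+1}$ be the boundary of a Liouville domain. Let $(X,V)$ be a finite simplicial pair of dimension at most $d<m$, and let $\zeta\to X$ be a symplectic bundle of rank $2m$. Let $Z\subset Y$ be a smooth image of a compact manifold with corners of dimension at most $2m+1-d$. Let $\Phi\colon\zeta|_V\to\xi_Y$ be a bundle map covering a map $V\to Z$. After attaching Weinstein handles away from $Z$, the map $\Phi$ extends to a bundle map from $\zeta$ to the contact distribution of the new boundary.
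\end{lemma}

\begin{proof}
Suppose that $\Phi$ has been extended over a subcomplex $X'\supset V$, with values in a boundary that we still call $Y$. Let $\sigma$ be a $j$--simplex with $\partial\sigma\subset X'$. The case $j=0$ is trivial. Otherwise, trivialize $\zeta$ over $\sigma$, so that $\Phi|_{\partial\sigma}$ becomes a bundle map $S^{j-1}\times\C^m\to\xi_Y$.

Put $\eta=(TS^{j-1}\otimes\C)\oplus\underline\C^{m-j+1}$. A Weinstein $j$--handle is attached along an isotropic embedding $\Lambda\colon S^{j-1}\to Y$, framed by a bundle map $\Theta\colon\eta\to\xi_Y$ that extends $d\Lambda$. An arbitrarily thin open tube $\nu$ around $\Lambda$ is replaced by $\mathbb D^j\times S^{2m+1-j}$, and a parallel copy $\Lambda'\subset\partial\nu$ of $\Lambda$ bounds a disk $\mathbb D^j\times\{\mathrm{pt}\}$. Trivialize the new contact distribution over this disk, restrict to $\Lambda'$, and slide back to $\Lambda$ in the old tube. The result is $\Theta\circ\tau$, for a trivialization $\tau\colon S^{j-1}\times\C^m\to\eta$ whose homotopy class depends only on the model handle.

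By the $h$--principle for subcritical isotropic immersions \cite[\S14.1]{EM}, we can choose $(\Lambda,\Theta)$ with $\Theta$ homotopic to $\Phi|_{\partial\sigma}\circ\tau^{-1}$. By general position $\Lambda$ is embedded, and it misses $Z$ because $(j-1)+(2m+1-d)<2m+1$. Take $\overline\nu$ disjoint from $Z$. The pair $(Y,Y\setminus\nu)$ is $(2m+1-j)$--connected and $2m+1-j>d$. So we can deform $\Phi|_{X'}$ off $\nu$ relative to $V$. For the same reason, the homotopy from $\Phi|_{\partial\sigma}$ to the above trivialization along $\Lambda'$ can be pushed off $\nu$ relative to its ends. After the handle is attached, this homotopy and the disk extend $\Phi$ over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Compact subsets of stably fillable sets are stably fillable, and the last assertion is part of Lemma \ref{lem:tight}. Suppose that $\core(K)$ is stably fillable. Replacing $(N,K)$ by some $(N_j,K_j)$ and using Lemma \ref{lem:basic}(ii), we may assume that there is a codimension $0$ contact embedding $e$ of a neighborhood of $\core(K)$ into the boundary of a Liouville domain $W$. Write $\dim N=2n+1$ again. Choose compact domains $V\subset\operatorname{int}X$ in $N$ such that $K\subset\operatorname{int}X$, $\core(K)\subset\operatorname{int}V$ and $e$ is defined near $V$. Choose $\alpha$ so that $e$ is strict near $V$.

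Let $l=n+1$ and consider $Q=T^{2l}\subset F^l$, with $F$ as in Lemma \ref{lem:torus}. Let $Y$ be the boundary of $W\times F^l$ with rounded corners. Its dimension is $2m+1$, where $m=3n+2$. We work in the part $\partial W\times F^l$, away from the corners, where $\xi_Y\cong\xi_{\partial W}\oplus TF^l$. The product of $e$ with the Weinstein chart of $Q$ is a contact embedding $f_0$ into $Y$ of a neighborhood of $V\times Q$ in $N_{2l}$.

Let $h_t\colon Q\to\operatorname{int}F^l$ be a smooth homotopy from the inclusion to a constant $*$. Cover it by symplectic bundle maps $a_t\colon Q\times\C^{2l}\to TF^l$, starting with the differential of the chart. After identifying $T_*F^l$ with $\C^{2l}$, we can view $a_1$ as a family of linear symplectic automorphisms $a_1(q)$. The maps $de\oplus a_t$ deform $df_0|_{V\times Q}$ to $\Phi\circ(\id\oplus a_1(q))$, where
$$\Phi=de\oplus\id\colon(\xi\oplus\underline\C^{2l})|_V\longrightarrow\xi_Y$$
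covers $x\mapsto(e(x),*)$. This homotopy takes place over $Z=e(V)\times\bigcup_th_t(Q)$, which is the image of a compact manifold with corners of dimension $4n+4=2m+1-(2n+1)$.

Apply Lemma \ref{lem:surgery} with $d=2n+1$. We obtain a Liouville boundary $Y'$ that agrees with $Y$ near $Z$, and an extension of $\Phi$ over $X$. Now $\Phi\circ(\id\oplus a_1(q))$ is defined over all of $X\times Q$. By the homotopy extension property, $df_0|_{V\times Q}$ also extends to a bundle map over $X\times Q$ with values in $\xi_{Y'}$. Theorem \ref{thm:gromov} gives a contact immersion $f$ of a neighborhood of $X\times Q$ into $Y'$ that equals $f_0$ near $V\times Q$.

Since $\core(K_{2l})\subset V\times Q$, the immersion $f$ is injective on this core. By Theorem \ref{thm:embed}(a), a neighborhood of $K_{2l+k}$ embeds as an open subset of $Y'_k$ for some $k$. By the observation following Lemma \ref{lem:tight}, $K$ is stably fillable.
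\end{proof}

\subsection{Sets of zero $(n+1)$--dimensional measure}

Theorem \ref{thm:measure} follows from Theorem \ref{thm:core} and the next lemma, applied to $C=\core(K)$. The compressing flow in its proof belongs to Giroux's theory of convexity; see \cite[\S3]{CM}.

\begin{lemma}\label{lem:null}
A compact set $C\subset N^{2n+1}$ with $\mathcal H^{n+1}(C)=0$ is stably fillable.
\end{lemma}

\begin{proof}
We may assume that $N$ is closed. Indeed, let $X$ be a compact domain containing $C$ in its interior. The rounded boundary of $X\times[0,1]$ in the symplectization has an almost contact structure that agrees with $\xi$ near $C\times\{1\}$. By \cite[Theorem 1.1]{BEM} it can be made contact relative to a neighborhood of this set.

By Giroux \cite{giroux}, $N$ is the contact open book of a Weinstein domain $(W,\lambda)$ of dimension $2n$ with some monodromy. The complement of the binding is thus the union of a mapping torus of $W$ and an end $[1,\infty)\times\partial W\times S^1$. After rescaling $\lambda$, we can describe the contact form as follows. On the mapping torus it is $d\theta+\lambda_\theta$, where $\lambda_\theta=\lambda$ near $\theta=0$ and $\theta=\pi$, and $d\theta(R)>0$. On the end it is $d\theta+s\beta$, with $\beta=\lambda|_{\partial W}$. Near the binding $s=r^{-2}$, and $r^2$ times the form extends smoothly. Let $L\subset W\times\{0\}$ be the skeleton, a finite union of submanifolds of dimension at most $n$.

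Let $\rho$ be a smooth function that equals $1$ on the mapping torus, depends only on $s$ on the end, equals $\sqrt s$ for large $s$, and satisfies $\sigma:=s\rho'/\rho\in(0,1)$ for $s>1$. Put $H=\rho\sin\theta$ and $g=\rho^{-1}\cos\theta$. Near the binding $r^2H=r\sin\theta$ and $g=r\cos\theta$, so $X_H$ and $g$ extend smoothly to $N$. On the mapping torus and on the end, respectively,
$$X_H(g)=-\sin^2\theta\,d\theta(R),\qquad X_H(g)=-(1-\sigma)\sin^2\theta-\sigma\cos^2\theta.$$
So $X_H(g)<0$ except on $\{g=1\}=W\times\{0\}$ and $\{g=-1\}=W\times\{\pi\}$. On $W\times\{0\}$, $X_H$ is the Liouville field, so every point outside $L$ eventually flows into $\{g<1\}$. Consequently the flow carries any compact subset of $N\setminus L$ into an arbitrarily small neighborhood of $W\times\{\pi\}$, which lies in the contactization of $\widehat W$.

It remains to move $C$ off $L$. Composing the flows of finitely many contact vector fields that span $TN$, we get contactomorphisms $\phi_b$, with $b$ in a ball $\mathcal B\subset\R^D$, such that $b\mapsto\phi_b(x)$ is a submersion for every $x$. Let $L'$ be one of the submanifolds that make up $L$. The set $\{(b,x)\in\mathcal B\times L':\phi_b(x)\in C\}$ is locally diffeomorphic to a subset of $C\times\R^i$, with $i=D+\dim L'-2n-1\le D-n-1$. It is therefore $\mathcal H^D$--null, and so is its projection to $\mathcal B$. Hence $\phi_b^{-1}(C)$ misses $L$ for almost every $b$.
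\end{proof}

\section{The case of submanifolds}\label{sec:sub}

\subsection{Existence of tight neighborhoods}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
Suppose that a submanifold contains no nonempty involutive set. Apply Theorem \ref{thm:main} with $N$ replaced by a tubular neighborhood. A thinner tubular neighborhood contained in $U$ is then universally tight. Together with Lemma \ref{lem:basic}(iii), this proves (i).

The set in (ii) is open, because a thin tubular neighborhood of a nearby embedding is $\pi_1$--injective in the given one. For density we show that the image of a generic embedding contains no nonempty involutive set; compare \cite[Theorem 1.1]{usher} in the symplectic setting.

Let $d=\dim S$ and $r=d+1$. In a chart $(w,y)$ of $N$ with $w\in\R^d$, write the image locally as a graph $y=u(w)$. Put $H_i=y_i-u_i(w)$ for $i=1,2$, which is possible because the codimension is at least $2$. Suppose that $x$ belongs to an involutive subset of the graph. The trajectories of $X_{H_1}$ and $X_{H_2}$ through $x$ stay in the graph for small times. The independent covectors $dH_1$ and $dH_2$ cannot both vanish on $\xi_x$, so after exchanging the indices if necessary $X_{H_1}(x)\ne0$. This vector is tangent to the graph, and we obtain
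\begin{equation}\label{eq:jets}
v:=dw(X_{H_1}(x))\neq0,\qquad(X_{H_1})^jH_2\,(x)=0\quad\text{for }j=1,\dots,r.
\end{equation}
These are conditions on the $r$--jet of $u$. The vector $v$ does not involve the derivatives of $u_2$. The $j$--th expression equals $-D^ju_2(v,\dots,v)$ plus terms that involve no derivative of $u_2$ of order $j$ or higher. So \eqref{eq:jets} defines a submanifold of codimension $r$ in the space of $r$--jets of $u$.

Passing from the jet of a map $(w,y)\colon S\to N$ with $dw$ invertible to the jet of $u=y\circ w^{-1}$ is a submersion, and countably many charts account for all jets of immersions. We thus get countably many submanifolds of codimension $r>d$ in $J^r(S,N)$. By Thom's transversality theorem, the $r$--jets of a residual set of embeddings avoid all of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
By Theorem \ref{thm:core} it is enough to show that the core $C$ is stably fillable. In case (i) this follows from Lemmas \ref{lem:basic}(iii) and \ref{lem:null}.

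(ii) Call the submanifold $S$. The form $a=\alpha|_S$ has no zeros, so we can choose a metric on $S$ with $|a|=1$. Then $a$ embeds $S$ in the unit cotangent bundle $(N',\xi'=\ker\alpha')$ of $S$, with $\alpha'|_S=a$. Note that $N'$ is a Liouville boundary of dimension $2n+1$. At the points of $C$, the rank $n$ bundle $\eta=\ker a$ is Lagrangian in $\xi$ by Lemma \ref{lem:basic}(iii). Hence $da|_\eta=0$ there, and $\eta$ is Lagrangian in $\xi'$ too.

Choose compatible complex structures $J$ and $J'$. Near $C$ in $S$ we have $\xi=\eta\oplus J\eta$ and $\xi'=\eta\oplus J'\eta$, and the symplectic forms identify both $J\eta$ and $J'\eta$ with $\eta^*$. The resulting isomorphism $TS\oplus J\eta\to TS\oplus J'\eta$ preserves the contact forms, and over $C$ it is symplectic from $\xi$ to $\xi'$. Realize it by a diffeomorphism between neighborhoods of $C$ that is the identity on $S$. After this identification, the forms $(1-t)\alpha+t\alpha'$ are contact near $C$ and agree at the points of $S$. The vector field in Gray's argument then vanishes on $S$, so its flow gives a contactomorphism between neighborhoods of $C$ in $N$ and in $N'$.

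(iii) Let $P$ be the stably fillable set. If $C\setminus P$ were nonempty, some nonempty relatively open subset of it would lie in one of the finitely many submanifolds. That subset would be involutive, contradicting Lemma \ref{lem:basic}(iii). So $C\subset P$.
\end{proof}

\subsection{The dimensions are optimal}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) For $n=1$ take a sphere containing an overtwisted disk. For $n\ge2$, by \cite[Theorem 1.1]{CMP} a contact manifold is overtwisted if and only if it contains a plastikstufe $P\cong\mathbb D^2\times S^{n-1}$ that lies in an open ball and has trivial rotation class in it. Take such a $P$. All embeddings of $\mathbb D^2\times S^{n-1}$ in $\R^{2n+1}$ are smoothly isotopic, since $S^{n-1}$ unknots and the Stiefel manifold of $2$--frames in $\R^{n+2}$ is $(n-1)$--connected. So $P$ lies in an $(n+1)$--disk that is part of an embedded sphere in the ball. Every neighborhood of the sphere contains a smaller ball around this disk. The rotation class is a homotopical invariant, so it is also trivial in the smaller ball, which is therefore overtwisted.

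(ii) Choose a closed surface $\Sigma_0$ and an overtwisted $\R$--invariant contact form $\beta+u\,dt$ on $\Sigma_0\times\R$, for instance one for which $\Sigma_0$ is a convex sphere with three dividing curves \cite{giroux01}. Put $\kappa=dt(R)$ and fix $a>0$ with $a|\kappa|<1$. By \cite[\S3]{CMP}, the product of $\Sigma_0\times\R$ with $\R^{2n-2}$ and its radial Liouville form is overtwisted. Since the Reeb flow is complete, we may replace the radial form by $\sum p_i\,dq_i$. Using a rescaling $(q,p)\mapsto(\mu q,p/\mu)$, we find a large flat torus $T$ of dimension $n-1$ such that
$$N=\Sigma\times\R,\qquad\Sigma=\Sigma_0\times T^*T,\qquad\alpha=\beta+u\,dt+\textstyle\sum p_i\,dq_i$$
contains an overtwisted disk in the region $\{|p|<a\}$.

Let $P=\{|p|\le a+|u|\}\subset\Sigma$. Take a compact hypersurface that contains a neighborhood of $P$ in $\Sigma\times\{0\}$. Every $C^1$--close hypersurface contains the graph of a $C^1$--small function $\tau$ defined near $P$. We show that every neighborhood of this graph is overtwisted.

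Evaluating $\iota_{Z_t}d\alpha=\kappa\alpha-dt$ on $\partial_t$ and $\partial_{q_i}$ gives $Z_t(u)=\kappa u-1$ and $Z_t(p_i)=\kappa p_i$. Therefore
$$Z_t(|p|-u)=\kappa a+1>0\ \text{ on }\partial P\cap\{u\ge0\},\qquad Z_t(|p|+u)=\kappa a-1<0\ \text{ on }\partial P\cap\{u\le0\}.$$
These inequalities persist for the field $Z=Z_{t-\tau}$, which is $t$--invariant and tangent to the level sets of $t-\tau$. So the projection of $-uZ$ to $\Sigma$ vanishes on $\{u=0\}$ and points strictly into $P$ along the rest of $\partial P$. Its forward flow preserves $P$.

Given $\varepsilon>0$, take $\chi\ge0$ supported in $(-\varepsilon,\varepsilon)$, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. Since $X_u=\partial_t$, the Hamiltonian $u\,\chi(t-\tau)$ generates
$$X=\chi(t-\tau)\,\partial_t+\chi'(t-\tau)\,uZ.$$
A forward trajectory of $X$ that starts on the graph over $P$ stays over $P$, and along it $t-\tau$ increases strictly and remains less than $\varepsilon$. Consider the map
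$$(y,\tau(y)+s)\longmapsto\phi_X^s(y,\tau(y)),\qquad y\in\operatorname{int}P,\quad s>0.$$
It is injective, it is the identity for small $s$, and it conjugates $\partial_t$ to $X$. So it is a contact embedding into the part of $\{0<t-\tau<\varepsilon\}$ that lies over $P$. Its domain contains a $t$--translate of the overtwisted disk.

(iii) Let $M$ be a closed overtwisted $3$--manifold. The submanifold $M\times T^{n-1}$ of $M\times T^*T^{n-1}$ is tangent to the Reeb field, hence transverse to $\xi$. It contains a plastikstufe, so it is not stably fillable by Lemma \ref{lem:tight}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{banyaga} A. Banyaga. \emph{The structure of classical diffeomorphism groups}. Kluwer, Dordrecht, 1997.

\bibitem{BEM} M. S. Borman, Y. Eliashberg, and E. Murphy. Existence and classification of overtwisted contact structures in all dimensions. \emph{Acta Math.}, 215(2):281--361, 2015.

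\bibitem{CMP} R. Casals, E. Murphy, and F. Presas. Geometric criteria for overtwistedness. \emph{J. Amer. Math. Soc.}, 32(2):563--604, 2019.

\bibitem{CLMM} K. Cieliebak, O. Lazarev, T. Massoni, and A. Moreno. Floer theory of Anosov flows in dimension three. arXiv:2211.07453.

\bibitem{CM} S. Courte and P. Massot. Contactomorphism groups and Legendrian flexibility. arXiv:1803.07997.

\bibitem{dPN} \'A. del Pino and L. Nakamura. The size of an overtwisted disk. arXiv:2610.35755.

\bibitem{DRS} G. Dimitroglou Rizell and M. G. Sullivan. $C^0$--limits of Legendrians and positive loops. arXiv:2212.09190.

\bibitem{DG} F. Ding and H. Geiges. Neighbourhoods and isotopies of knots in contact $3$--manifolds. arXiv:1012.1721.

\bibitem{EM} Y. Eliashberg and N. Mishachev. \emph{Introduction to the $h$--principle}. Graduate Studies in Mathematics 48. American Mathematical Society, Providence, RI, 2002.

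\bibitem{gironella} F. Gironella. On some examples and constructions of contact manifolds. \emph{Math. Ann.}, 376:957--1008, 2020.

\bibitem{giroux01} E. Giroux. Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface. \emph{Comment. Math. Helv.}, 76:218--262, 2001.

\bibitem{giroux} E. Giroux. G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures. In \emph{Proceedings of the ICM (Beijing, 2002)}, vol. II, pages 405--414.

\bibitem{gromov} M. Gromov. \emph{Partial differential relations}. Springer, Berlin, 1986.

\bibitem{guth} L. Guth. Symplectic embeddings of polydisks. \emph{Invent. Math.}, 172(3):477--489, 2008.

\bibitem{HMP} L. Hern\'andez--Corbato, L. Mart\'in--Merch\'an, and F. Presas. Tight neighborhoods of contact submanifolds. \emph{J. Symplectic Geom.}, 18, 2020. arXiv:1802.07006.

\bibitem{KS} M. Kashiwara and P. Schapira. \emph{Sheaves on manifolds}. Springer, Berlin, 1990.

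\bibitem{mcduff} D. McDuff. Symplectic manifolds with contact type boundaries. \emph{Invent. Math.}, 103:651--671, 1991.

\bibitem{nakamura} L. Nakamura. A new metric on the contactomorphism group of orderable contact manifolds. arXiv:2307.10905.

\bibitem{niederkruger} K. Niederkr\"uger. The plastikstufe -- a generalization of the overtwisted disk to higher dimensions. \emph{Algebr. Geom. Topol.}, 6:2473--2508, 2006.

\bibitem{NP} K. Niederkr\"uger and F. Presas. Some remarks on the size of tubular neighborhoods in contact topology and fillability. \emph{Geom. Topol.}, 14(2):719--754, 2010.

\bibitem{RZ} D. Rosen and J. Zhang. Chekanov's dichotomy in contact topology. \emph{Math. Res. Lett.}, 27, 2020. arXiv:1808.08459.

\bibitem{usher} M. Usher. Submanifolds and the Hofer norm. \emph{J. Eur. Math. Soc.}, 16, 2014. arXiv:1201.2926.

\bibitem{weinstein} A. Weinstein. Contact surgery and symplectic handlebodies. \emph{Hokkaido Math. J.}, 20(2):241--251, 1991.

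\end{thebibliography}

\end{document}
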